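\documentclass[a4paper,12pt]{article}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{rema}{Remark}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}

\def\eps{\varepsilon}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\F{\mathcal{F}}

\title{Convergence and non-convergence\\ in the $p$-contest on a graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Each vertex of a finite connected graph without leaves holds a point of $\R^d$. At every step, the point farthest from $p$ times the barycentre of its neighbours, $0<p\le1$, is replaced by an independent random point. On the complete graph this is the $p$-contest (Jante's law process if $p=1$), and on the cycle it is the local barycentric Bak--Sneppen model. Convergence was previously known for these two families of graphs.

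We prove that on every regular graph, and in every dimension, all points but one converge to a common limit. For $d=1$ and a bounded replacement law, the same holds on every graph of minimum degree at least three. However, on every irregular graph of minimum degree at least three, convergence to an interior point of the support has probability zero once $d$ is large. Thus, for laws supported on the whole space, such a graph reaches consensus in all dimensions if and only if it is regular.
\end{abstract}

\section{Introduction}
This paper treats the network version of the processes studied in~\cite{GVW,KV1,KV2,KV3,CV}. In the $p$-beauty contest of Moulin~\cite{M}, each of $N$ players tries to guess $p$ times the average guess. Grinfeld, Knight and Wade~\cite{GKW}, motivated by the Bak--Sneppen model~\cite{BS}, made this game into a Markov chain by repeatedly replacing the worst player with a random newcomer. For $p=1$, all players but one converge to a common limit in any dimension~\cite{GVW,KV1}, and this limit has a density when the newcomers are uniform on a convex body~\cite{CV}. Kennerberg and Volkov~\cite{KV2} studied $p\ne1$ in dimension one. They showed in particular that the limit is zero for $p<1$ and uniform newcomers, using a supermartingale and a long, partly computer-assisted calculation.

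In all these works each player sees all the others. Following a suggestion of Trapman, Kennerberg and Volkov~\cite{KV3} compared each player with its neighbours only, and defined the resulting model on an arbitrary finite connected graph. They proved convergence on the cycle for $p=1$, $d=1$ and uniform newcomers, and gave counterexamples on other graphs for two-valued newcomers. As far as we know, no other graph has been treated for a continuous law.

We show that the answer depends on the degrees and on the dimension. Regular graphs reach consensus in every dimension (Theorem~\ref{thmreg}). Graphs of minimum degree at least three do so in dimension one, and more generally when $d$ is small compared with the minimum degree (Theorem~\ref{thmlow}). In high dimension a single edge whose ends have different degrees destroys consensus, from every generic initial configuration (Theorem~\ref{thmhigh}). This last phenomenon has no counterpart in the models above, and together with Theorem~\ref{thmreg} it characterizes regular graphs (Corollary~\ref{coriff}).

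We now define the model. Let $G=(V,E)$ be a finite connected simple graph with $N\ge3$ vertices and degrees $k_v\ge2$. Fix $d\ge1$ and $0<p\le1$, and put $w_v=p/k_v\le 1/2$. For a configuration $x\in(\R^d)^V$ define the \emph{target} and the \emph{error} of $v$, and the largest error, by
$$
T_v(x)=w_v\sum_{i\sim v}x_i,\qquad e_v(x)=x_v-T_v(x),\qquad \theta(x)=\max_{v\in V}|e_v(x)|.
$$
The \emph{worst} vertex is the one attaining $\theta(x)$, with ties broken uniformly at random. The \emph{core} consists of the coordinates of all the other vertices. Given $X(t)$, we obtain $X(t+1)$ by replacing the coordinate of the worst vertex with an independent copy of a random vector $\zeta$. The core of $X(t)$ is denoted by $X'(t)$. If $G$ is complete and $\mu$ is the barycentre of all $N$ points, then $x_v-q\mu=(1-q/N)e_v(x)$ for $p=q(N-1)/(N-q)$. So we recover the contest of~\cite{KV2} with parameter $q\in(0,1]$.

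Throughout, $\zeta$ has a density $f$ supported on a closed convex set $K$, and $\log f$ is uniformly continuous on $K$. If $p<1$ we require $0\in K$, so that targets always lie in $K$. Examples are the uniform law on a convex body and the density proportional to $e^{-|x|}$ on $\R^d$. The initial configuration lies in $K^V$, and by conditioning we may take it to be non-random.

The equilibria of the game, where $\theta(x)=0$, are the constant configurations if $p=1$ and the zero configuration if $p<1$. We say that the process \emph{reaches consensus at $\xi$} if all the coordinates of $X'(t)$ tend to $\xi$, with $\xi=0$ when $p<1$.

By the \emph{points} of a configuration, or of a core, we mean its coordinates, together with the origin if $p<1$. Let $\sigma$ be the diameter of the set of points, and define the \emph{energy}
$$
U(x)=\sum_v k_v\langle x_v,e_v(x)\rangle=p\sum_{\{i,v\}\in E}|x_i-x_v|^2+(1-p)\sum_v k_v|x_v|^2 .
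$$
If a single vertex $v$ is moved, and its error changes from $e$ to $e'$, then
\begin{equation}\label{dU}
U\text{ changes by }k_v\left(|e'|^2-|e|^2\right).
\end{equation}
The letters $c$ and $C$ denote positive constants which depend only on $G,p,d$ unless stated otherwise, and $\asymp$ means equality up to such constants. The seminorms $\theta$, $\sigma$ and $\sqrt U$ have the same kernel, so
\begin{equation}\label{equiv}
\theta(x)^2\asymp\sigma(x)^2\asymp U(x).
\end{equation}

\section{The case of a regular graph}
We begin with some facts that hold on every $G$. As in~\cite{GVW,CV}, we observe the process only when its core changes.

Let $j$ be the worst vertex of $x$. Let $x^\circ$ be obtained by moving $j$ to its target, and put $\rho=\theta(x^\circ)$. Both depend only on the core. If $j$ is moved to $T_j+u$, its error becomes $u$, and the largest of the other errors becomes
$$
\Theta(u)=\max_{v\ne j}\left|e_v(x^\circ)-w_v1_{v\sim j}\,u\right| .
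$$
The new point enters the core if $u$ lies in the \emph{window} $\Omega=\{u:|u|<\Theta(u)\}$, while the core is unchanged if $|u|>\Theta(u)$. The function $\Theta$ is $\frac12$-Lipschitz and $\Theta(0)=\rho$. Hence $\Theta(u)-|u|$ decreases along each ray from the origin at a rate between $1/2$ and $3/2$. It follows that $\{|u|=\Theta(u)\}$ is a null set, $\Omega$ is star-shaped about $0$, and
\begin{equation}\label{balls}
B(0,2\rho/3)\subseteq\Omega\subseteq B(0,2\rho).
\end{equation}

If $\rho=0$, the core is at an equilibrium and a.s.\ never changes. We exclude this trivial case from now on. Then $\rho$ stays positive a.s., because every new core contains a newly sampled point and at least one other point.

Let $Y_0=X(0)$, and let $Y_1,Y_2,\dots$ be the configurations at the successive times when the worst vertex changes. From now on a \emph{step} means a transition of $Y$. Write $j_s,\theta_s,\rho_s$ for the quantities associated with $Y_s$, and $\F_s$ for the filtration generated by $(Y_s,j_s)$. Given $\F_s$, the vertex $j=j_s$ moves to $T_j+u$, where $u$ has density proportional to $f(T_j+u)$ on
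$$
S=\Omega\cap(K-T_j),
$$
and $\theta_{s+1}=\Theta(u)$. The set $S$ is star-shaped about $0$ and has positive volume $|S|$.

\begin{prop}\label{basic}
\begin{itemize}
\item[(a)] $2\rho_s/3\le\theta_{s+1}\le2\rho_s\le3\theta_s$, and $j_s$ moves by at most $4\theta_s$.
\item[(b)] If $u$ is uniform on $S$, then $\P\left(\Theta(u)^2-|u|^2\ge\rho^2/(12d)\right)\ge1/2$.
\item[(c)] On the event $\sum_s\theta_s<\infty$ the process reaches consensus.
\end{itemize}
\end{prop}

\begin{proof}
(a) On $\Omega$ we have $\max\{|u|,\rho-|u|/2\}\le\Theta(u)\le\rho+|u|/2$ and $|u|<2\rho$. Moving $j$ to its target changes the other errors by at most $\theta/2$, so $\rho\le3\theta/2$.

(b) Let $t=1-1/(2d)$. Since $tS\subseteq S$, with probability $t^d\ge1/2$ we have $u=tu'$ for some $u'\in S$. If $|u'|\ge\rho/3$, then $\Theta(u)-|u|\ge(1-t)|u'|/2\ge\rho/(12d)$. Otherwise $\Theta(u)-|u|\ge\rho-3|u|/2\ge\rho/2$. In both cases $\Theta(u)+|u|\ge\rho$.

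(c) By (a), $Y_s$ converges, and its limit has $\theta=0$. Between two steps the core of $X$ is that of $Y_s$.
\end{proof}

The main result of this section is the following.

\begin{thm}\label{thmreg}
Suppose that $G$ is regular. Then, for every $d$, the process reaches consensus a.s. Moreover, the non-negative function
$$
W(x)=\sum_v\langle x_v,e_v(x)\rangle-\theta(x)^2
$$
is non-increasing along $Y$. If $\zeta$ is uniform on $K$, then
$$
\E W(Y_s)\le\left(1-\frac{\lambda}{24\,dN}\right)^sW(Y_0),
$$
where $\lambda$ is the least positive eigenvalue of $I-pP$ and $P$ is the transition matrix of simple random walk on $G$.
\end{thm}

We prove a more general statement, which is needed in Section~\ref{sechigh}. On an arbitrary $G$, call an edge \emph{unequal} if its ends have different degrees. Call a non-empty set $A\subseteq V$ \emph{balanced} if it does not contain both ends of an unequal edge.

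For a balanced $A$, the restriction $L_A$ of $I-pP$ to $A\times A$ is symmetric, with spectrum in $[0,2]$. It is invertible unless $A=V$ and $p=1$, and in that case $\sum_v e_v=0$. So each coordinate of $(e_v)_{v\in A}$ always lies in the range of $L_A$. Let $\lambda_A$ be the least positive eigenvalue of $L_A$, let $L_A^+$ be its pseudo-inverse, and put
$$
Q_A(x)=\sum_{i,v\in A}(L_A^+)_{iv}\langle e_i(x),e_v(x)\rangle,\qquad W_A(x)=Q_A(x)-\max_{v\in A}|e_v(x)|^2 .
$$
Then $W_V=W$ if $G$ is regular, and in general
\begin{equation}\label{Qbounds}
\frac12\sum_{v\in A}|e_v|^2\le Q_A\le\frac1{\lambda_A}\sum_{v\in A}|e_v|^2 .
\end{equation}

\begin{lemma}\label{lembal}
Let $A$ be balanced. If $j_s\in A$, then $W_A(Y_s)=Q_A(Y_s^\circ)$. If also $j_{s+1}\in A$, then
$$
W_A(Y_{s+1})\le W_A(Y_s)\qquad\text{and}\qquad\theta_{s+1}^2\le8W_A(Y_s).
$$
If $j_0\in A$ and at every step the conditional density of $u$ is at least $1/(\Gamma|S|)$ on $S$, then
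$$
\E\left[W_A(Y_s);\ j_0,\dots,j_s\in A\right]\le\left(1-\frac{\lambda_A}{24\,\Gamma dN}\right)^sW_A(Y_0).
$$
\end{lemma}

\begin{proof}
Moving a vertex $j\in A$ by a vector $z$ adds $(L_A)_{vj}z$ to $e_v$ for each $v\in A$. Since $(L_A)_{jj}=1$, it changes $Q_A$ by
$$
2\langle e_j,z\rangle+|z|^2=|e_j+z|^2-|e_j|^2 .
$$
Hence $W_A(Y_s)=Q_A(Y_s^\circ)$ when $j_s\in A$. If also $j_{s+1}\in A$, then
\begin{equation}\label{dW}
W_A(Y_{s+1})=W_A(Y_s)-\left(\Theta(u)^2-|u|^2\right)\le W_A(Y_s).
\end{equation}
Furthermore $\theta_{s+1}\le|e_{j_{s+1}}(Y_s^\circ)|+|u|/2$ and $|u|<\theta_{s+1}$. So $\theta_{s+1}^2\le4|e_{j_{s+1}}(Y_s^\circ)|^2\le8W_A(Y_s)$ by~\eqref{Qbounds}.

Finally, \eqref{Qbounds} gives $W_A(Y_s)\le N\rho_s^2/\lambda_A$. The event in Proposition~\ref{basic}(b) has conditional probability at least $1/(2\Gamma)$. On it, by~\eqref{dW}, either $j_{s+1}\notin A$ or $W_A$ loses at least the fraction $\lambda_A/(12dN)$ of its value. Induction on $s$ completes the proof.
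\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmreg}]
Apply Lemma~\ref{lembal} with $A=V$. Since $\rho_s^2\le2W(Y_s)\le2W(Y_0)$, the windows have bounded diameter. The oscillation of $\log f$ on subsets of $K$ of bounded diameter is bounded. So the density condition holds with a non-random $\Gamma$, and $\Gamma=1$ in the uniform case. Therefore $\E\theta_s^2$ decays geometrically, and Proposition~\ref{basic}(c) applies.
\end{proof}

\begin{rema}
For the complete graph and $p=1$, $W$ is a multiple of the moment of inertia of the core, whose monotonicity was found in~\cite{GVW}. On the cycle, $W$ is a monotone substitute for the supermartingale of~\cite{KV3}. The point is that on a regular graph the worst vertex is also the one whose relaxation lowers the energy most. In optimization this is the coincidence of the Gauss--Southwell and maximum improvement rules; see~\cite{N}.
\end{rema}

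\section{The case of an irregular graph and small $d$}
Throughout this section $K$ is compact. On an irregular graph we replace pathwise monotonicity by a supermartingale property.

\begin{thm}\label{thmlow}
The process reaches consensus a.s.\ in each of the following cases:
\begin{itemize}
\item[(a)] $d=1$, and every neighbour of a vertex of degree $2$ has degree at most $4$;
\item[(b)] every degree is at least $2d+2$.
\end{itemize}
\end{thm}

Part (a) covers all graphs of minimum degree at least three, and all connected leafless subgraphs of the square lattice. The proof rests on the following inequality, which is verified in the Appendix.

\begin{lemma}\label{lemmom}
Assume (a) or (b). Let $j$ be the worst vertex, let $u$ be uniform on $S$, and put $I_1=\E|u|^2$ and $I_2=\E[\Theta(u)^2-|u|^2]$. Then
$$
(k_j-2)(I_1-\theta^2)\le\tfrac43I_2 .
$$
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thmlow}]
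Let $\Phi=U-2\theta^2$. By~\eqref{dU} and~\eqref{equiv},
$$
\Phi(x)=U(x^\circ)+(k_j-2)\theta^2\asymp\rho^2+(k_j-2)\theta^2 .
$$
In one step $\Phi$ changes by
$$
\Delta=(k_j-2)\left(|u|^2-\theta^2\right)-2\left(\Theta(u)^2-|u|^2\right),\qquad |\Delta|\le C\Phi .
$$
Suppose first that $u$ is uniform on $S$. Then $I_2\ge\rho^2/(24d)$ by Proposition~\ref{basic}(b). If $\rho>\theta/4$, Lemma~\ref{lemmom} gives $\E\Delta\le-\frac23I_2\le-c\Phi$. If $\rho\le\theta/4$, then $|u|\le\theta/2$, so
$$
\E\Delta\le-\tfrac34(k_j-2)\theta^2-2I_2\le-c\Phi .
$$

For general $f$, the density of $u$ divided by the uniform density tends to $1$ uniformly as $\rho\to0$. Hence there is $\Phi_*>0$ such that $\E\Delta\le-c\Phi/2$ whenever $\Phi\le\Phi_*$. Suppose that $\Phi(Y_s)\le\Phi_*/2$. By the maximal inequality, $\Phi$ never exceeds $\Phi_*$ afterwards with conditional probability at least $1/2$. The expectation of $\Phi$, killed on exceeding $\Phi_*$, decays geometrically. Since $\theta_{i+1}\le C\Phi(Y_i)^{1/2}$, Proposition~\ref{basic}(c) shows that consensus is reached with conditional probability at least $1/2$.

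It remains to reach such a state. As $f$ is bounded above and away from zero on $K$, the event $\{u\in S/8\}$ has conditional probability bounded below. On it $|u|\le\rho/4\le3\theta/8$, so by~\eqref{dU} the energy drops by at least $\theta^2\ge cU$. Since $U$ is bounded on $K^V$, a bounded number of such steps gives $\Phi\le U\le\Phi_*/2$. Thus the conditional probability of consensus given $\F_s$ is bounded below uniformly in $s$. L\'evy's zero--one law~\cite{W} finishes the proof.
\end{proof}

\begin{rema}
Leaves cannot be allowed in general. Let $p=1$, let $G$ have two leaves with different neighbours, and let the initial points be distinct. Then a.s.\ there is no consensus at an interior point $\xi$ of $K$.

Indeed, on the event of consensus, a vertex replaced only finitely often has final value $\xi$, so there is at most one such vertex. Hence the neighbour $j$ of some leaf $i$ is the worst vertex infinitely often. At late such times $T_j$ is close to $\xi$, and $x_i\ne T_j$ a.s., because some neighbour of $j$ has been replaced. Every new point $T_j+u$ with $\langle u,x_i-T_j\rangle<0$ makes $i$ worse than $j$, and so enters the core. Near an interior point, the conditional probability that this happens with $|u|$ larger than a small constant is bounded below. The conditional Borel--Cantelli lemma now contradicts convergence.
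\end{rema}

\section{Non-convergence for an irregular graph and large $d$}\label{sechigh}
Throughout this section $G$ is not regular, and no vertex of degree $2$ lies on a triangle. We also assume that
\begin{equation}\label{dlarge}
d>N\qquad\text{and}\qquad d\ge\frac{10}{(w_a-w_b)^2}\quad\text{for every unequal edge }\{a,b\}.
\end{equation}
The second condition holds if $d\ge10\,p^{-2}\max_vk_v^4$.

\begin{thm}\label{thmhigh}
Suppose that the points of $X(0)$ are distinct. Then a.s.\ the process does not reach consensus at an interior point of $K$. If $K=\R^d$, there is a non-random $r>0$ such that a.s.\ $\sigma(X'(t))>r$ for infinitely many $t$.
\end{thm}

Combining this with Theorem~\ref{thmreg}, we obtain

\begin{corollary}\label{coriff}
Let $G$ be any finite connected graph of minimum degree at least three, and let the initial coordinates be independent copies of $\zeta$. In each dimension, let $\zeta$ be supported on all of $\R^d$ or, if $p<1$, have $0$ in the interior of its support. Then the process a.s.\ reaches consensus in every dimension if and only if $G$ is regular. Otherwise, for all large $d$, consensus has probability zero.
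\end{corollary}

\begin{rema}
For example, take $p=1$ and $\zeta$ uniform on $[0,1]^d$. A square lattice torus reaches consensus for every $d$. If one edge is deleted, it still does so for $d=1$, but for all large $d$ it a.s.\ has no limit inside the cube.

Our results leave open the dimensions between Theorems~\ref{thmlow} and~\ref{thmhigh}, limits on $\partial K$ in the setting of Theorem~\ref{thmhigh}, and the degree-$2$ vertices excluded from these theorems. The case $p>1$ is not considered.
\end{rema}

The idea of the proof is that the two ends of an unequal edge, once their errors are large enough, push each other to infinity while all other vertices stay still. The main work is to show that this situation must arise. We use a direction orthogonal to the whole configuration to steer the process into it. We then use Lemma~\ref{lembal} to show that opportunities for such steering keep recurring.

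Call an adapted process $(Y_s,j_s)$ \emph{free} if at each step the worst vertex moves to $T_j+u$, where the conditional density of $u$ lies between $1/(2|\Omega|)$ and $2/|\Omega|$ on $\Omega$ and vanishes elsewhere. This class is invariant under dilations and time shifts. It contains the graph analogue of the scale-free process of~\cite{GVW,CV}. Proposition~\ref{basic} and Lemma~\ref{lembal} apply to it with $S=\Omega$ and $\Gamma=2$.

\begin{prop}\label{propfree}
For every free process started from distinct points, $\theta_s\to\infty$ a.s.
\end{prop}

Until this proposition is proved, $Y$ denotes a free process. All constants are uniform over such processes.

Fix an unequal edge $\{a,b\}$. Let $x^{ab}$ be the configuration obtained from $x$ by moving $a$ and $b$ so that both their errors vanish. It depends linearly on the coordinates off $\{a,b\}$, and on nothing else. Put
$$
z_a=x_a-x_a^{ab},\qquad z_b=x_b-x_b^{ab},\qquad h=\theta(x^{ab}),\qquad\vartheta=\max\{|e_a(x)|,|e_b(x)|\}.
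$$
Then $e_a=z_a-w_az_b$ and $e_b=z_b-w_bz_a$, so
$$
|z_a|\le\frac{1+w_a}{1-w_aw_b}\,\vartheta,\qquad |z_b|\le\frac{1+w_b}{1-w_aw_b}\,\vartheta .
$$
One of $w_a,w_b$ is at most $1/3$, so $|z_a|,|z_b|\le\frac95\vartheta$. If $a$ and $b$ have a common neighbour, then all three degrees are at least $3$ and one of $k_a,k_b$ is at least $4$. In that case $|z_a|+|z_b|\le\frac{31}{11}\vartheta$. Since $\frac12\cdot\frac95<\frac13\cdot\frac{31}{11}=\frac{31}{33}$, we obtain
\begin{equation}\label{closed}
|z_a|,|z_b|\le2\vartheta,\qquad |e_v(x)|\le h+\tfrac{31}{33}\vartheta\quad\text{for }v\notin\{a,b\}.
\end{equation}
Next define
$$
\hat z_a=\sqrt{1-w_b^2}\;z_a,\qquad\hat z_b=\sqrt{1-w_a^2}\;z_b,\qquad g=\frac{w_a-w_b}{\sqrt{(1-w_a^2)(1-w_b^2)}}\ne0 .
$$
Expanding the squares gives
\begin{equation}\label{pair}
|e_b|^2-|e_a|^2=(1+g^2)|\hat z_b|^2-|\hat z_a-g\hat z_b|^2 .
\end{equation}
Exchanging $a$ and $b$ only changes the sign of $g$.

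\begin{lemma}\label{lemrun}
If $j_s=a$ and $|z_b|>80h$ in $Y_s$, then $\P(\theta_i\to\infty\mid\F_s)\ge1/2$.
\end{lemma}

\begin{proof}
Suppose that $a$ is the worst vertex and $|\hat z_b|>33h$. By~\eqref{closed}, wherever $a$ is placed, all errors off $\{a,b\}$ are strictly smaller than $\vartheta$. So the window is given by $|e_a|<|e_b|$, and the next worst vertex is $b$. By~\eqref{pair}, the new $\hat z_a$ is drawn from the ball with centre $g\hat z_b$ and radius $\sqrt{1+g^2}\,|\hat z_b|$, with at most twice the uniform density.

The average of $|z|^{-d/2}$ over a ball of radius $R$ is largest when the ball is centred at $0$, and then equals $2R^{-d/2}$. Hence
$$
\E|\hat z_a|^{-d/2}\le4(1+g^2)^{-d/4}|\hat z_b|^{-d/2}\le\tfrac12|\hat z_b|^{-d/2}.
$$
The last inequality follows from~\eqref{dlarge}, $|g|\ge|w_a-w_b|$, and $\log(1+t)\ge0.89\,t$ for $0\le t\le1/4$. The same holds with $a$ and $b$ exchanged, and $h$ does not change while only $a$ and $b$ move.

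Let $\ell_i$ be the value of $|\hat z|$ at the end of the edge which is not the worst vertex at time $i$. Until $\ell_i\le33h$, the conditional expectation of $\ell_i^{-d/2}$ is at least halved at each step. Since $\ell_s>66h$, the maximal inequality shows that with probability at least $1/2$ we never have $\ell_i\le33h$. On that event $\sum_i\ell_i^{-d/2}<\infty$ a.s., and $\theta_i\ge\ell_i/2\to\infty$.
\end{proof}

Given a unit vector $\nu$, write $x_v=(x_v^\perp,y_v)$, where $y_v=\langle x_v,\nu\rangle$ is the \emph{height} and $x_v^\perp$ is the projection orthogonal to $\nu$. Errors split accordingly: $e_v(x)=(e_v(x^\perp),e_v(y))$. The next lemma prescribes the heights of the vertices that move, while relaxing the other coordinates. Its starting time may be a stopping time, and $\nu$, $x$, $y^*$ may depend on the past.

\begin{lemma}\label{lemsteer}
Let $\delta\in(0,1)$, $L\ge1$ and $y^*\in[-L,L]^V$. Let $x$ agree with $Y_s$ off $j_s$, with $U(x^\perp)\le L$ and all heights in $[-L,L]$. With conditional probability at least $c(\delta,L)>0$, the process reaches in a bounded number of steps a state with the following properties.

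Let $j$ be its worst vertex, and let $M$ be the set of vertices which have been the worst since time $s$, including $j_s$ and $j$. Let $\tilde x=(\tilde x^\perp,\tilde y)$ be obtained from this state by moving $j$ to $(T_j^\perp,y_j^*)$. Then
\begin{itemize}
\item[(a)] $\tilde x_v=x_v$ for $v\notin M$, and $|\tilde y_v-y_v^*|\le\delta$ for $v\in M$;
\item[(b)] $\theta(\tilde y)\le\theta(\tilde x)\le|e_j(\tilde y)|+8\delta$;
\item[(c)] $U(\tilde x^\perp)\le U(x^\perp)+N^2\delta^2$.
\end{itemize}
\end{lemma}

\begin{proof}
When $j$ is the worst vertex, put $q=(T_j^\perp,y_j^*)$. If $B(q,4\delta)\subseteq T_j+\Omega$, we require that $j$ move into $B(q,\delta)$. Otherwise we stop.

We follow the energy of the orthogonal part, starting from $x$. By~\eqref{dU}, the first move of any vertex increases it by at most $N\delta^2$. Before a later move of a vertex $j$, its position lies outside $T_j+\Omega$, since $j$ is the worst vertex. It is therefore at distance at least $4\delta$ from $q$. Its height is within $\delta$ of $y_j^*$, so the orthogonal part of its error has length at least $3\delta$. Such a move lowers the energy by at least $8\delta^2$.

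Consequently we stop after at most $N+(L+N^2\delta^2)/(8\delta^2)$ steps, and (a) and (c) hold. The orthogonal energy and the heights stay bounded in terms of $L$, and hence so does $\rho$. By~\eqref{balls}, each requirement has conditional probability at least $\frac12(\delta/(2\rho))^d$, which gives the probability bound.

When we stop, there is a position within $4\delta$ of $q$ at which $j$ has the largest error. Moving $j$ from there to $q$ changes each error by at most $4\delta$. Since $e_j(\tilde x^\perp)=0$, this gives (b).
\end{proof}

Let $D_v(x)$ be the distance from $x_v$ to the nearest other point of $x$, and let $D=\min_vD_v$.

\begin{lemma}\label{lemign}
For each $\eta>0$ there is $\gamma(\eta)>0$ with the following property. If $D_a(Y_s),D_b(Y_s)\ge\eta\theta_s$ for some unequal edge $\{a,b\}$, then $\P(\theta_i\to\infty\mid\F_s)\ge\gamma(\eta)$.
\end{lemma}

\begin{proof}
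By dilation assume that $\theta_s=1$. Since $d>N$, we can choose $\nu$ so that all heights in $Y_s$ vanish. We apply Lemma~\ref{lemsteer} in rounds $0,1,\dots,m$, with $\delta=\eps^3$, each round starting from the configuration $\tilde x$ of the previous one. The integer $m$ will depend only on $G,p,d$, and $\eps$ will be small depending on $m$ and $\eta$. The constants below do not depend on $m$ or $\eps$.

By a \emph{profile} we mean a vector of heights $\beta+z$, where $z$ is supported on $\{a,b\}$ and $\beta$ is a constant, equal to zero if $p<1$. Relations~\eqref{closed} and~\eqref{pair} apply to a profile with $h=0$.

\smallskip
\emph{Round $0$.} Take $y_a^*=y_b^*=\eps$, and $y_v^*=\eps^2$ for all other $v$. By (a), (b) and~\eqref{equiv}, $\sigma(\tilde x)\le C\eps<\eta$. Vertices outside $M$ have not moved. So if $a\notin M$, the assumption $D_a\ge\eta$ forces $p=1$ and $M=V\setminus\{a\}$, and similarly for $b$. There are thus two cases.
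\begin{itemize}
\item $a,b\in M$. Then each $\tilde y_v$ is within $2\eps^2$ of the profile with $\beta=0$ and $z_a=z_b=\eps$.
\item $p=1$ and $M$ omits only one end of the edge, say $b$. Then each $\tilde y_v$ is within $\eps^3$ of the profile with $\beta=\eps^2$, $z_a=\eps-\eps^2$ and $z_b=-\eps^2$.
\end{itemize}
In both profiles $\vartheta\ge\eps/4$. By~\eqref{closed} and (b), for small $\eps$ the worst vertex at the end of the round lies in $\{a,b\}$. In the second case it is $a$, because it belongs to $M$.

After relabelling, both cases give the following. The worst vertex is $a$, and the heights are within $2\eps r$ of a profile $\beta+z^{(0)}$, where $r=|z_b^{(0)}|\in\{\eps,\eps^2\}$. Note that $\delta\le\eps r$.

\smallskip
\emph{Rounds $1,\dots,m$.} For odd $i$, obtain $z^{(i)}$ from $z^{(i-1)}$ by changing only the coordinate at $a$, so that
$$
\hat z_a=\operatorname{sgn}(g)\,(1+|g|)\,\hat z_b .
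$$
For even $i$, do the same with $a,b$ exchanged and $g$ replaced by $-g$. Call the vertex whose coordinate was changed the \emph{mover} of round $i$.

For odd $i$, \eqref{pair} gives $|e_b|^2-|e_a|^2=g^2\hat z_b^2$ in the profile $\beta+z^{(i)}$, and symmetrically for even $i$. Together with~\eqref{closed}, this shows that the other end of the edge has the largest error in this profile. It exceeds every other error by at least $cr$.

In round $i$ take $y^*=\beta+z^{(i)}$. Suppose inductively that the round starts with its mover as the worst vertex, and with all other heights within $2\eps r$ of $y^*$. By (a), at its end all the $\tilde y_v$ are within $2\eps r$ of $y^*$. By (b), for small $\eps$ the worst vertex is then the other end of the edge, which is the next mover. This closes the induction.

\smallskip
\emph{Conclusion.} At the end of round $1$, (b) gives $\theta(\tilde x)\le Cr$, and hence $U(\tilde x^\perp)\le Cr^2$. By (c), a bound of this form still holds after round $m$, provided that $m\eps^2\le1$. At that time, therefore,
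$$
\tilde x=x'+z^{(m)}\nu\qquad\text{with}\quad\theta(x')\le Cr .
$$
Since $\tilde x^{ab}=(x')^{ab}$, we have $h\le Cr$. The end of the edge which is not the worst vertex is the last mover, and its displacement from $\tilde x^{ab}$ is at least $c(1+|g|)^mr-Cr$. Choose $m$ so that this exceeds $80h$.

These quantities depend only on the core, so Lemma~\ref{lemrun} applies to the actual state. For small $\eps$, all rounds can be run with one constant $L$. We may thus take $\gamma(\eta)=\frac12c(\eps^3,L)^{m+1}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{propfree}]
Put
$$
\pi_s=\P(\theta_i\to\infty\mid\F_s),\qquad\varphi_s=\log\frac{\theta_s}{D(Y_s)}.
$$
The points stay distinct a.s., and $D\le\sigma\le C\theta$. So $\varphi_s$ is finite and bounded below by a constant. We will find an integer $n$ and $c_0>0$ such that
\begin{equation}\label{drift}
\E(\varphi_{s+n}-\varphi_s\mid\F_s)\le-1\qquad\text{on }\{\pi_s<c_0\}.
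\end{equation}
Given~\eqref{drift}, start the sequence $\varphi_{kn}+k$ at any $k$ and stop it when $\pi_{kn}\ge c_0$. This is a supermartingale bounded below, so it converges, and therefore it is stopped a.s. Hence $\pi_s\ge c_0$ infinitely often, and L\'evy's zero--one law gives $\theta_s\to\infty$ a.s.

To prove~\eqref{drift}, take $s=0$ and condition on $\F_0$. Let $\Delta_i=D_{j_i}(Y_{i+1})$ be the distance from the newly placed point to the other points. By~\eqref{balls},
$$
\P(\Delta_i<t\rho_i\mid\F_i)\le2N(3t/2)^d .
$$
By Proposition~\ref{basic}(a), $\theta_n\le3^n\rho_i$ for $i<n$. Therefore $\chi=\max_{i<n}\log(\theta_n/\Delta_i)$ satisfies
\begin{equation}\label{chi}
\P(\chi>n\log3+t)\le Cne^{-dt},\qquad t\ge0 .
\end{equation}
The distance between two points is determined at the last move of either of them. Consequently
\begin{equation}\label{iso}
\begin{gathered}
D_v(Y_n)\ge e^{-\chi}\theta_n\quad\text{for }v\in\{j_0,\dots,j_{n-1}\},\\
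\varphi_n\le\max\left\{\varphi_0+\log(\theta_n/\theta_0),\ \chi\right\}.
\end{gathered}
\end{equation}

Let $\mathcal B$ be the event that $\{j_0,\dots,j_{n-1}\}$ is not balanced. Apply Lemma~\ref{lembal} to each of the finitely many balanced sets $A$ containing $j_0$. Using $W_A(Y_0)\le C\theta_0^2$, $\theta_n\le3\theta_{n-1}$ and Markov's inequality, we get
$$
\P\left(\mathcal B^c,\ \theta_n>e^{-4}\theta_0\right)\le Ce^{-cn}.
$$
Fix $n\ge2$ so that the right-hand side is at most $\delta_0:=1/(4+2n)$. By~\eqref{chi}, we can then fix $R$ with $\P(\chi>R)\le\delta_0/2$ and $\E(\chi-R)^+\le1$. There are three cases.

If $\varphi_0\le R+4$, then $\pi_0\ge\gamma(e^{-R-4})$ by Lemma~\ref{lemign}.

If $\P(\mathcal B)\ge\delta_0$, then with probability at least $\delta_0/2$ both ends of an unequal edge move during the first $n$ steps, and $\chi\le R$. By~\eqref{iso} and Lemma~\ref{lemign} at time $n$, we get $\pi_0\ge\frac12\delta_0\gamma(e^{-R})$.

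In the remaining case $\varphi_0>R+4$ and $\P(\theta_n>e^{-4}\theta_0)\le2\delta_0$. Since $\log(\theta_n/\theta_0)\le2n$, \eqref{iso} gives
$$
\varphi_n-\varphi_0\le-4+(4+2n)1_{\{\theta_n>e^{-4}\theta_0\}}+(\chi-R)^+ .
$$
The expectation of the right-hand side is at most $-4+2+1=-1$. This proves~\eqref{drift} with $c_0=\min\{\gamma(e^{-R-4}),\frac12\delta_0\gamma(e^{-R})\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmhigh}]
We return to the original process. Fix $\eps>0$. Choose $r_1\in(0,\eps/4)$ so that $f$ varies by a factor of at most $2$ on every subset of $K$ of diameter at most $8r_1$. Call a time $s$ \emph{good} if $\theta_s\le r_1$ and every coordinate of $Y_s$ is at distance at least $\eps$ from $\R^d\setminus K$. At a good time, the set $T_j+\Omega$ lies within distance $4\theta_s$ of the worst point. So $S=\Omega$, and the step is that of a free process.

Starting from any time, follow $Y$ until the first time which is not good, and from then on sample $u$ uniformly from $\Omega$. The result is a free process, and it starts from distinct points a.s. By Proposition~\ref{propfree}, the good times cannot last forever. Hence a.s., for every rational $\eps>0$, infinitely many times are not good.

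On the other hand, consensus at $\xi$ implies $\rho_s\to0$, hence $\theta_s\to0$, and hence all coordinates of $Y_s$ tend to $\xi$. If $\xi$ is interior, then all large times are good for small $\eps$. This proves the first statement.

If $K=\R^d$, taking $\eps=1$ shows that $\theta_{s+1}>r_1$, and so $\rho_s>r_1/2$, infinitely often. The target of the worst vertex lies in the convex hull of the points of the core. The diameter of this hull therefore equals $\sigma(Y_s^\circ)\ge c\rho_s$, which proves the second statement.
\end{proof}

\section{Appendix: The calculations for Lemma~\ref{lemmom}}
By scaling, assume that $\theta=|e_j|=1$. For $v\ne j$ put $w=w_v1_{v\sim j}$ and $c_v=e_v(x^\circ)=e_v+we_j$, where $|e_v|\le1$. The window is the union of the sets $\Omega_v=\{u:|u|<|c_v-wu|\}$. Since $I_2\ge0$, the lemma is immediate whenever $I_1\le1$.

\subsubsection*{Case (b)}
Here $w\le1/(2d+2)$, so on $\Omega_v$
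$$
|u|\le\frac{1+w}{1-w}\le\frac{2d+3}{2d+1}.
$$
As $S$ is star-shaped, integration in polar coordinates gives
$$
I_1\le\frac d{d+2}\left(\frac{2d+3}{2d+1}\right)^2=\frac{4d^3+12d^2+9d}{4d^3+12d^2+9d+2}<1 .
$$

\subsubsection*{Case (a)}
By reflection, assume that $e_j=1$, so that $-(1-w)\le c_v\le1+w$. If $c_v<0$, then $\Omega_v\subseteq(-1,1)$. If $c_v\ge0$, then
$$
\Omega_v=\left(-\frac{c_v}{1-w},\ \frac{c_v}{1+w}\right).
$$
Thus $\Omega=(-\alpha_0,\beta)$ with $\beta\le1$. Both $T_j$ and $x_j=T_j+1$ lie in $K$. So $S$ is an interval with endpoints $-\alpha$ and $\beta$, where $0\le\alpha\le\alpha_0$. We have
\begin{equation}\label{I1}
I_1=\frac{\alpha^2-\alpha\beta+\beta^2}3,\qquad3(I_1-\beta^2)=(\alpha-2\beta)(\alpha+\beta).
\end{equation}
If $\alpha\le1$ or $\alpha\le2\beta$, then $I_1\le1$ and we are done.

Otherwise $\alpha_0=c_v/(1-w)$ for some $v$ with $c_v>0$, and $\beta\ge c_v/(1+w)$. Hence
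$$
2<\frac\alpha\beta\le\frac{1+w}{1-w}\le3 .
$$
This forces $w>1/3$. So $v$ is a neighbour of $j$ of degree $2$, and $k_j\le4$ by assumption.

For $u\in(-\alpha,\alpha/3)\subseteq S$ we have
$$
\Theta(u)\ge(1-w)\alpha_0-wu\ge\alpha-w(\alpha+u)\ge\frac{\alpha-u}2 .
$$
Since $\Theta(u)>|u|$ on the rest of $S$,
$$
I_2\ge\frac1{\alpha+\beta}\int_{-\alpha}^{\alpha/3}\left(\frac{(\alpha-u)^2}4-u^2\right)\mathrm du=\frac{8\alpha^3}{27(\alpha+\beta)} .
$$
The function $\beta\mapsto(\alpha-2\beta)(\alpha+\beta)^2$ has derivative $-6\beta(\alpha+\beta)<0$, and equals $16\alpha^3/27$ at $\beta=\alpha/3$. As $\alpha/3\le\beta\le1$, it follows from~\eqref{I1} that
$$
3(I_1-1)\le(\alpha-2\beta)(\alpha+\beta)\le\frac{16\alpha^3}{27(\alpha+\beta)}\le2I_2 .
$$
Together with $0\le k_j-2\le2$, this proves Lemma~\ref{lemmom}.\qed

\end{document}
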